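\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\varphi}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title[The isoperimetric problem for the rank metric]{The vertex isoperimetric problem for\\ the rank metric and for Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How little can a set of matrices over $\F_q$ grow when all matrices of rank at most one are added to it? We answer this question asymptotically, for all formats and all cardinalities. For $n\times n$ matrices and sets of density $q^{-D}$ the least growth factor is $q^{2\sqrt D+O_q(\log^2(D+3))}$. Hence balls are asymptotically optimal, as in Harper's theorem for the cube. The same holds for Grassmann graphs. The proof studies the entropy of the decompositions of a matrix into a point of the set and summands of rank one.
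\end{abstract}

\maketitle

\section*{Introduction}

Harper proved in 1966 that a Hamming ball has the smallest neighbourhood among all subsets of the discrete cube of the same size, \cite{Ha}. We consider the same question for two graphs attached to a finite field. Fix a prime power $q$ and integers $1\leq m\leq n$. The \textit{bilinear forms graph} $M(m,n)$ has the $m\times n$ matrices over $\F_q$ as vertices, and two of them are adjacent if their difference has rank one. Its distance is the rank metric of coding theory, \cite{De}. The \textit{Grassmann graph} $G(m,n)$ has the $m$-dimensional subspaces of $\F_q^{m+n}$ as vertices, and two of them are adjacent if they meet in dimension $m-1$.

Let $A$ be a non empty set of vertices in one of these graphs, and let $A^+$ be the set of vertices at distance at most one from $A$. We write $q^{-D(A)}$ for the density of $A$, and we set
$$\kappa(A)=\log_q\frac{|A^+|}{|A|}.$$
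The vertex isoperimetric problem asks for the least value of $\kappa(A)$ when $D=D(A)$ is given. The lower bounds that we can read off the literature are the following.

\vspace{.2cm}\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Method & Lower bound for $\kappa$ & Reference\\
\hline
eigenvalues & bounded as $D\to\infty$ & Delsarte \cite{De}, Alon and Milman \cite{AM}\\
projections & $D/m$ & Loomis and Whitney \cite{LW}\\
shadows & about $D/m+D/n$ & Chowdhury and Patk\'os \cite{CP}\\
\hline
\end{tabular}\end{center}
\vspace{.2cm}

For square matrices these bounds have the right order of magnitude only when $D$ is bounded or is comparable to $n^2$. Carderi and Thom, \cite{CT}, proved a concentration inequality for the rank metric on $SL_n(\F_q)$ at the scale $\sqrt n$. The \textit{edge} expansion of the two graphs is described by the theorem of Khot, Minzer and Safra, \cite{KMS}, and by the hypercontractive inequalities of \cite{ElKL} and \cite{EvKL}. The latter are the closest tools we know. We expect that they can be made to give $\kappa\geq c\sqrt D$ for large $D$ and some small constant $c$. To our knowledge the asymptotic value of the minimum was not known. We determine it. Set
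$$\f(D)=\begin{cases}2\sqrt D&\text{if } D\leq m^2,\\ m+D/m&\text{if } D\geq m^2.\end{cases}$$

\begin{theoremn}\label{thn:1}
There is a constant $C$, depending only on $q$, with the following property. Let $A$ be a non empty subset of $M(m,n)$ or of $G(m,n)$, and let $D=D(A)$. Then
$$\kappa(A)\geq \f(D)-C\ln^2(D+3)\max\{1,D/m^2\},$$
and there is a set $A'$ in the same graph with $|A'|=|A|$ and $\kappa(A')\leq\f(D)+C$. Moreover the least value of $\kappa$ among the sets of density $q^{-D}$ is $(1+o(1))\f(D)$ as $D\to\infty$, uniformly in $m$ and $n$.
\end{theoremn}

For $m=n$ the error is small enough for the inequality to be iterated. Let $A^{+t}$ be the set of vertices at distance at most $t$ from $A$.

\begin{theoremn}\label{thn:2}
Let $A$ be a non empty subset of $M(n,n)$ or of $G(n,n)$, and let $D=D(A)$. Then for every $t\geq0$
$$\sqrt{D(A^{+t})}\leq\max\{\sqrt D-t,0\}+C\ln^3(D+3),$$
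where $C$ depends only on $q$.
\end{theoremn}

A ball of radius $r$ has $\sqrt D=n-r+O(1)$. So, up to the error term, no set grows more slowly than a ball of the same size. Both results are asymptotic. We do not determine the exact minimum or the sets that attain it.

The proof adds random matrices of rank one to a random point of $A$ and measures how much each new summand increases the entropy. The first increment is at most $\kappa(A)$, and the increments add up to $D$. Two summands can be replaced by two others, without changing their sum, through an action of $GL_2(\F_q)$. The key step, Theorem \ref{th:gap}, uses this action to show that large increments decrease by almost $2$ at each step. Therefore $D$ is at most about $\kappa+(\kappa-2)+(\kappa-4)+\cdots\approx\kappa^2/4$.

That the increments do not increase is the concavity of the entropy of a random walk, due to Kaimanovich and Vershik, \cite{KV}. Their strict decrease is an entropy version of a classical property of the dimensions of joins and secant varieties, see \cite{Ad} and \cite{Za}. Nested families of decompositions, obtained by subtracting one summand at a time, are used for sums of powers in \cite[Section 3]{MM}.

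\section{Notation and Preliminaries}\label{sec:pre}

The symbol $\log$, and every entropy, refers to base $q$. The letter $C$ denotes constants that depend only on $q$ and may change from line to line. We write $x_+=\max\{x,0\}$, and $uv$ for the matrix $uv^{T}$, where $u\in\F_q^m$ and $v\in\F_q^n$. The average of a function on $M(m,n)$ is denoted by $\av$. Densities are taken with respect to the uniform probability measure.

We use the basic properties of the entropy $H$ and of the mutual information $I$, see \cite{CoT}. In particular, for independent random matrices $Y,Z_1,Z_2$ the data processing inequality gives
\begin{equation}\label{eq:sub}
H(Y+Z_1+Z_2)-H(Y+Z_2)\leq H(Y+Z_1)-H(Y).
\end{equation}

\begin{remark}[Tails]\label{rem:tail}
If $\E q^{\xi}\leq1$ then $\Pr(\xi\geq s)\leq q^{-s}$, and so $\E\xi_+\leq1/\ln q\leq3/2$. For random variables $a,b,T$ consider the pointwise mutual information
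$$\pi(a;b\,|\,T)=\log\frac{\Pr(a,b\,|\,T)}{\Pr(a\,|\,T)\Pr(b\,|\,T)}.$$
Its mean is $I(a;b\,|\,T)$, and $\E q^{-\pi}\leq 1$. Hence $\E|\pi|\leq I(a;b\,|\,T)+3$.
\end{remark}

\begin{definition}\label{def:chain}
Let $T_0$ be a random matrix in $M(m,n)$. Let $x_j=(u_j,v_j)$, for $j\geq1$, be uniform in $\F_q^m\times\F_q^n$, independent of each other and of $T_0$. The \textit{chain} starting at $T_0$ is
$$T_t=T_0+u_1v_1+\cdots+u_tv_t.$$
We denote by $p_t$ the density of $T_t$, and we set
$$D_t=\E\log p_t(T_t)=mn-H(T_t)\geq0.$$
For $t\geq1$ and $p_t(T)>0$ define
$$J_t(T;u,v)=\log\frac{p_{t-1}(T-uv)}{p_t(T)},\qquad i_t=J_t(T_t;x_t)=\log\frac{p_{t-1}(T_{t-1})}{p_t(T_t)}.$$
Finally let $F_t=\E[i_t\,|\,T_t]$. For $t\geq2$ let $\Gamma_t$ be the function of $T_t$ whose value at $T$ is $I(x_t;x_{t-1}\,|\,T_t=T)$. We write $f_t=\E F_t$ and $g_t=\E\Gamma_t$.
\end{definition}

By Bayes' formula, for $1\leq j\leq t$,
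\begin{equation}\label{eq:bayes}
\Pr\big(x_j=(u,v)\,|\,T_t=T\big)=q^{-m-n+J_t(T;u,v)}.
\end{equation}
In particular the value of $F_t$ at $T$ is $m+n-H(x_t\,|\,T_t=T)$, and so $F_t\geq0$.

\begin{lemma}\label{lem:basic}
For $t\geq2$ we have
\begin{align}
i_{t-1}&=J_t(T_t;x_{t-1})+\pi(x_t;x_{t-1}\,|\,T_t),\label{eq:point}\\
\E[F_{t-1}\,|\,T_t]&=F_t+\Gamma_t.\label{eq:drift}
\end{align}
Moreover, for every $\tau\geq1$,
\begin{equation}\label{eq:sums}
\sum_{t=1}^\tau f_t=D_0-D_\tau,\qquad\sum_{t=2}^\tau g_t\leq f_1,\qquad\sum_{t=2}^\tau(t-1)g_t\leq D_0.
\end{equation}
\end{lemma}

\begin{proof}
The pair $x_t$ is independent of $(T_{t-1},x_{t-1})$. So the law of $x_{t-1}$ given $(T_t,x_t)$ is its law given $T_{t-1}$. By (\ref{eq:bayes}) we get $\Pr(x_{t-1}\,|\,T_t,x_t)=q^{-m-n+i_{t-1}}$, and dividing by $\Pr(x_{t-1}\,|\,T_t)$ gives (\ref{eq:point}). The Markov property gives $\E[i_{t-1}\,|\,T_t]=\E[F_{t-1}\,|\,T_t]$, and $x_{t-1}$, $x_t$ have the same law given $T_t$. Hence (\ref{eq:point}) implies (\ref{eq:drift}).

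We have $f_t=D_{t-1}-D_t\geq0$ by definition, and $g_t=f_{t-1}-f_t$ by (\ref{eq:drift}). Summation gives the first two formulas in (\ref{eq:sums}), and summation by parts gives the third.
\end{proof}

\section{Sets with small neighbourhood}\label{sec:ex}

We start with the examples. They explain the shape of $\f$, since $\f(D)$ is the least value of $s+r$ when $sr=D$ and $0<s\leq m$.

\begin{proposition}\label{pro:upper}
In $M(m,n)$ and in $G(m,n)$, for every possible density $\alpha=q^{-D}$, there is a set $A'$ of density $\alpha$ with $\kappa(A')\leq\f(D)+C$.
\end{proposition}

\begin{proof}
Since $\kappa\leq D$ always holds, we may assume $D\geq1$. Let $1\leq s\leq m$ and $1\leq r\leq n$. We first find a set $S$ whose density $\sigma$ satisfies
$$\sigma\leq Cq^{-sr},\qquad |S^+|\leq Cq^{s+r}|S|.$$
In $M(m,n)$ take the matrices whose upper left $s\times r$ block is zero. Then $S^+$ consists of the matrices in which this block has rank at most one.

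In $G(m,n)$ fix a subspace $E$ of dimension $n+s-r$, and take the Schubert variety $S=\{W:\dim(W\cap E)\geq s\}$. A Gaussian binomial coefficient $\binom{a}{b}_q$ lies between $q^{b(a-b)}$ and $4q^{b(a-b)}$. Hence the set $\{W:\dim(W\cap E)=j\}$, when non empty, has density $q^{-j(j+r-s)}$ up to an absolute constant factor. Since $\dim(W\cap E)\geq s-1$ on $S^+$, both estimates follow.

Now let $D'=\min\{D,mn\}$, so that $D'\geq D-2$. Choose $s=\min\{m,\lceil\sqrt{D'}\rceil\}$ and $r=\lceil D'/s\rceil$. Then $r\leq n$, $\sigma\leq C\alpha$ and $s+r\leq\f(D)+2$. Both graphs are vertex transitive. The union of $k=\lceil2\alpha/\sigma\rceil$ images of $S$ under independent uniform automorphisms has expected density at least $1-e^{-2\alpha}\geq\alpha$, because $\alpha\leq1/2$. So one such union contains a set $A'$ of density $\alpha$. As $k\leq C\alpha/\sigma$, we get $|A'^+|\leq k|S^+|\leq Cq^{s+r}|A'|$.
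\end{proof}

For the zero $k\times k$ block, and $t\leq k$, the set $S^{+t}$ is defined by the condition that the block has rank at most $t$. Its codimension is $(k-t)^2$, and the second difference of this sequence is $2$. The next section finds the same number $2$ for an arbitrary set.

\section{Chains of rank one summands}\label{sec:chain}

Fix a chain and an index $t\geq2$, and write
$$T=T_t,\qquad(u,v)=x_t,\qquad(u',v')=x_{t-1}.$$
For $a\in\F_q$ consider the substitutions
\begin{equation}\label{eq:shear}
\begin{aligned}
(u,u',v,v')&\mapsto(u,\;u'+au,\;v-av',\;v'),\\
(u,u',v,v')&\mapsto(u-au',\;u',\;v,\;v'+av),
\end{aligned}
\end{equation}
and the exchange of $(u,v)$ with $(u',v')$. They are bijections and they preserve $uv+u'v'$. Therefore they preserve the law of $(u,u',v,v')$ given $T$.

We first show that $\Gamma_t$ is close to $2$ whenever the parameter of a substitution can be recovered. Let $c\in\F_q$ be uniform and independent of the chain, and set
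$$y=u'+cu,\qquad z=v'+cv.$$

\begin{lemma}\label{lem:two}
With all entropies computed conditionally on a given value of $T$, we have
$$\Gamma_t\geq2-H(c\,|\,y,v)-H(c\,|\,z,u).$$
\end{lemma}

\begin{proof}
The chain rule gives $\Gamma_t=I(u';u,v)+I(v';u,v\,|\,u')$. By the first substitution $y$ has the same law as $u'$. Hence
\begin{align*}
H(u')\geq H(y\,|\,v)&=I(c;y\,|\,v)+H(y\,|\,v,c)\\
&\geq1-H(c\,|\,y,v)+H(u'\,|\,u,v).
\end{align*}
So the first term is at least $1-H(c\,|\,y,v)$. By the second substitution $(u',z)$ has the same law as $(u',v')$. Hence
\begin{align*}
H(v'\,|\,u')\geq H(z\,|\,u,u')&=I(c;z\,|\,u,u')+H(z\,|\,u,u',c)\\
&\geq1-H(c\,|\,z,u)+H(v'\,|\,u,u',v).
\end{align*}
So the second term is at least $1-H(c\,|\,z,u)$.
\end{proof}

The same substitutions force the different summands of a decomposition to carry nearly the same information.

\begin{lemma}\label{lem:conc}
For $t\geq2$ we have
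$$\E|i_t-i_{t-1}|\leq7(g_t+3),\qquad\E|i_t-F_t|\leq14(g_{t+1}+3).$$
\end{lemma}

\begin{proof}
Write $J(\cdot,\cdot)$ for $J_t(T;\cdot,\cdot)$. Given $T$, the law of the triple $(u,v,v')$ is invariant under $(u,v,v')\mapsto(u,v+v',v')$. Let $\pi=\pi((u,v);v'\,|\,T)$, and let $\tilde\pi$ be the same function evaluated at the transformed triple. The invariance and (\ref{eq:bayes}) give
$$J(u,v+v')-J(u,v)=\pi-\tilde\pi.$$
The variables $\pi$ and $\tilde\pi$ have the same law, and their mean is at most $g_t$. By Remark \ref{rem:tail}
\begin{equation}\label{eq:one}
\E|J(u,v+v')-J(u,v)|\leq2(g_t+3).
\end{equation}
Exchanging rows and columns in this argument we get
\begin{equation}\label{eq:other}
\E|J(u+u',v)-J(u,v)|\leq2(g_t+3).
\end{equation}
Now join the two summands by the path
$$(u,v),\quad(u,v+v'),\quad(u',v+v'),\quad(u',v').$$
The first step is bounded by (\ref{eq:one}). So is the third, after exchanging the summands. The second step is bounded by (\ref{eq:other}), applied to the quadruple $(u,u'-u,v+v',v')$, which has the same conditional law as $(u,u',v,v')$. Thus $\E|J(u,v)-J(u',v')|\leq6(g_t+3)$. The first inequality of the lemma follows from (\ref{eq:point}) and Remark \ref{rem:tail}.

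By the Markov property $F_t=\E[i_t\,|\,T_t,T_{t+1}]$, and $i_{t+1}$ is a function of $(T_t,T_{t+1})$. Hence $\E|F_t-i_{t+1}|\leq\E|i_t-i_{t+1}|$. It follows that $\E|i_t-F_t|\leq2\,\E|i_t-i_{t+1}|$, which gives the second inequality.
\end{proof}

We can now prove that $\Gamma_t$ is seldom much smaller than $2$ where $F_t$ is large.

\begin{theorem}\label{th:gap}
For every chain and every $t\geq2$,
$$\E\big[F_t\,(2-\Gamma_t)_+\big]\leq C\ln(D_0+3)\,(1+g_t+g_{t+1}).$$
\end{theorem}

\begin{proof}
We guess $c$ from $(T,y,v)$ as follows. Call $e\in\F_q^*$ \textit{heavy} if
$$J_t(T;ey,v)>F_t/2.$$
If there is exactly one heavy $e$ we guess $1/e$. Otherwise we guess $0$. The guess can be wrong only in the following two cases. We estimate each of them for a fixed value of $c$.

\textit{Case 1: $c\neq0$ and $1/c$ is not heavy.} By (\ref{eq:shear}) the triple $(T,y/c,v)=(T,u+u'/c,v)$ has the same law as $(T,u,v)$. So the integral of $F_t$ over this event equals
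$$\E\big[F_t\,\mathbf 1_{i_t\leq F_t/2}\big]\leq2\,\E|i_t-F_t|.$$

\textit{Case 2: some $e$ with $ec\neq1$ is heavy.} Fix such an $e$, and let
$$T'=T-eyv=T_{t-1}+\big((1-ec)u-eu'\big)v.$$
The vector $(1-ec)u-eu'$ is uniform and independent of $(T_0,x_1,\ldots,x_{t-1},v)$. So $(T_{t-2},T_{t-1},T')$ has the same law as $(T_{t-2},T_{t-1},T_t)$. Set
$$i'=\log\frac{p_{t-1}(T_{t-1})}{p_t(T')},\qquad\xi=\log\frac{p_{t-1}(T')}{p_t(T')},$$
where $\xi$ may be $-\infty$. Then $J_t(T;ey,v)=\xi+i_t-i'$. Since $T'$ has density $p_t$, we have $\E q^\xi\leq1$. The pairs $(i_{t-1},i')$ and $(i_{t-1},i_t)$ have the same law, so $\E|i_t-i'|\leq2\,\E|i_t-i_{t-1}|$. Therefore the integral of $F_t$ over the event that $e$ is heavy is at most
$$2\,\E\big[J_t(T;ey,v)_+\big]\leq3+4\,\E|i_t-i_{t-1}|.$$

Let $\varepsilon$ be the probability of a wrong guess given $T$. Summing over $e$, averaging over $c$ and using Lemma \ref{lem:conc} we obtain
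\begin{equation}\label{eq:err}
\E[F_t\,\varepsilon]\leq C(1+g_t+g_{t+1}).
\end{equation}

Put $N=D_0+3$. Give weight $1-1/N$ to the guess, and weight $1/(qN)$ to each other element of $\F_q$. The weights add up to at most $1$. Entropy is at most cross entropy, so for each value of $T$
$$H(c\,|\,y,v)\leq-\log(1-1/N)+\varepsilon\log(qN)\leq2/N+\varepsilon\log(qN).$$
We multiply by $F_t$ and take expectations. Since $\E F_t\leq D_0\leq N$, by (\ref{eq:err}) the result is at most $C\ln N\,(1+g_t+g_{t+1})$. Exchanging rows and columns gives the same bound for $H(c\,|\,z,u)$. We conclude by Lemma \ref{lem:two}.
\end{proof}

\section{Mixing Results}\label{sec:mix}

Theorem \ref{th:gap} produces an error at every step, so we need the chain to become nearly uniform in few steps. The spectral gap alone would require about $D_0$ steps. Combined with the last inequality in (\ref{eq:sums}) it requires only about $\sqrt{D_0}$.

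\begin{lemma}\label{lem:half}
For every chain and every integer $\tau\geq6\sqrt{D_0\ln q}+2$ we have $\av\,(p_\tau-1)_+\leq1/2$.
\end{lemma}

\begin{proof}
Fix $t\geq2$, keep the notation of Section \ref{sec:chain}, and let $S=T_{t-2}$. For a fixed matrix $w$ set $\delta(w)=H(S+cw)-H(S)$. We first show that
\begin{equation}\label{eq:corner}
g_t\geq\E\,\delta(u'v).
\end{equation}
By the chain rule $g_t\geq I(u;v'\,|\,T,u',v)$. Fix the values of $u'$ and $v$. Then $Z_1=uv$ and $Z_2=u'v'$ are independent, and they are uniform on two linear spaces that contain $w=u'v$. As $u$ and $v'$ are independent,
\begin{align*}
I(u;v'\,|\,T)&=I(u;T\,|\,v')-I(u;T)\\
&=H(S+Z_1)-H(S)-H(S+Z_1+Z_2)+H(S+Z_2).
\end{align*}
Apply (\ref{eq:sub}) to $Y=S+cw$. Since $cw+Z_j$ has the same law as $Z_j$, we get
$$H(S+Z_1+Z_2)-H(S+Z_2)\leq H(S+Z_1)-H(S+cw).$$
This proves (\ref{eq:corner}).

Let $\psi=\sqrt{p_{t-2}}$ and $b=(\av\psi)^2$. Let $P_w$ be the operator that averages over the cosets of $\F_qw$. For $w\neq0$ and a coset $\ell$, let $\rho_\ell$ be the law of $S$ given $S\in\ell$. Two applications of Jensen's inequality give
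\begin{align*}
\av(\psi P_w\psi)&=\sum_\ell\Pr(S\in\ell)\,\frac1q\Big(\sum_{M\in\ell}\sqrt{\rho_\ell(M)}\Big)^2\\
&\geq\sum_\ell\Pr(S\in\ell)\,q^{H(\rho_\ell)-1}\geq q^{-\delta(w)}.
\end{align*}
The inequality $\av(\psi P_w\psi)\geq q^{-\delta(w)}$ holds trivially for $w=0$ too.

The additive characters are eigenvectors of $\E P_{u'v}$. On a non trivial character the eigenvalue is the probability that a certain non zero bilinear form vanishes at $(u',v)$. This is at most $1-(1-1/q)^2\leq3/4$. Together with (\ref{eq:corner}) this yields
$$q^{-g_t}\leq\E\,\av(\psi P_{u'v}\psi)\leq b+\tfrac34(1-b).$$
Hence $1-b\leq4g_t\ln q$. By the Cauchy--Schwarz inequality
$$\av\,(p_{t-2}-1)_+=\tfrac12\av\big(|\psi-1|(\psi+1)\big)\leq\sqrt{1-b}\leq2\sqrt{g_t\ln q}.$$
By (\ref{eq:sums}) there is $t\in[2,\tau]$ with $g_t\leq2D_0/(\tau(\tau-1))\leq1/(16\ln q)$. The total variation distance from the uniform law does not increase along the chain, and the lemma follows.
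\end{proof}

\begin{proposition}\label{pro:mix}
Let $T_0$ be uniform on a set of density $q^{-D}$. Put $N=D+3$ and $\Lambda=\ln N$. There is an integer $\tau\geq1$ such that
$$\tau\leq C\Lambda\sqrt N,\qquad\tau\leq m+C\Lambda,\qquad D_\tau\leq C\Lambda.$$
\end{proposition}

\begin{proof}
Let $\tau_0=\lceil6\sqrt{(D+\log N)\ln q}\,\rceil+2$, and let $Q$ be the operator that performs $\tau_0$ steps of the chain. We construct functions $r_j$ such that
$$p_{j\tau_0}\leq j+r_j,\qquad0\leq r_j\leq q^D,\qquad\av r_j\leq\max\{2^{-j},1/N\}.$$
Take $r_0=p_0$. Given $r_j$, let $a=\av r_j$. If $a\leq1/N$ take $r_{j+1}=Qr_j$. Otherwise $r_j/a$ is a density bounded by $Nq^D$. Lemma \ref{lem:half}, applied to the chain starting with this density, shows that $r_{j+1}=(Qr_j-a)_+$ has average at most $a/2$. The other two conditions hold because $Q$ is an averaging operator and $a\leq1$.

Let $j=\lceil\log_2N\rceil$ and $\tau_1=j\tau_0\leq C\Lambda\sqrt N$. Where $p_{\tau_1}>2j$ we have $p_{\tau_1}\leq2r_j$. So $p_{\tau_1}(T_{\tau_1})>2j$ with probability at most $2/N$. Since $p_{\tau_1}\leq q^D$, we get $D_{\tau_1}\leq\log(2j)+2\leq C\Lambda$.

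Next let $\tau_2=m+\lceil\log N\rceil$. The vectors $u_1,\ldots,u_{\tau_2}$ fail to span $\F_q^m$ with probability at most $q^{m-\tau_2}\leq1/N$. Given these vectors, $T_{\tau_2}$ is uniform if they span, and it has entropy at least $mn-D$ in any case. Hence $D_{\tau_2}\leq D/N\leq1$. Take $\tau=\min\{\tau_1,\tau_2\}$.
\end{proof}

\section{The Isoperimetric Inequality}\label{sec:iso}

To add up the increments we use the functions
$$\Phi_s(x)=\max_{0\leq r\leq s}r(x-r),\qquad s,x\geq0,$$
where $r$ is real. The function $\Phi_s$ is convex, non decreasing and $s$-Lipschitz. For $l\geq0$ it satisfies
$$\Phi_s(x)\leq\Phi_{s+l}(x)\leq\Phi_s(x)+lx.$$
Moreover $\Phi_m$ is the inverse function of $\f$. For $\gamma\geq0$ we have
\begin{equation}\label{eq:phi}
\Phi_{s+1}(x+\gamma)\geq\Phi_s(x)+x-1-\tfrac x2(2-\gamma)_+.
\end{equation}
Indeed the maximum in $\Phi_s(x)$ is attained at $r=\min\{x/2,s\}$, and
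$$(r+1)(x+\gamma-r-1)=r(x-r)+x-1+\gamma-r(2-\gamma).$$

\begin{proof}[Proof of Theorem \ref{thn:1}]
The set $A'$ is given by Proposition \ref{pro:upper}. We prove the lower bound first for $A\subseteq M(m,n)$. Write $\kappa=\kappa(A)$ and $\Lambda=\ln(D+3)$. We may assume $D\geq1$ and $\kappa\leq\f(D)$.

Consider the chain starting at a uniform point of $A$, so that $D_0=D$. The support of $T_1$ is $A^+$, and $F_1=i_1=D-\log p_1(T_1)$. Hence
$$\E q^{F_1}=q^D\cdot\frac{|A^+|}{q^{mn}}=q^\kappa.$$
By Jensen's inequality $f_1\leq\kappa$, and by Remark \ref{rem:tail} we have $\E(F_1-\kappa)_+\leq3/2$.

Let $\tau$ be as in Proposition \ref{pro:mix}, and let $2\leq t\leq\tau$. By (\ref{eq:drift}), convexity and (\ref{eq:phi}),
\begin{align*}
\E\,\Phi_{\tau-t+1}(F_{t-1})&\geq\E\,\Phi_{\tau-t+1}(F_t+\Gamma_t)\\
&\geq\E\,\Phi_{\tau-t}(F_t)+f_t-1-\tfrac12\,\E\big[F_t(2-\Gamma_t)_+\big].
\end{align*}
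We add these inequalities. By Theorem \ref{th:gap} and the bound $\sum g_t\leq f_1\leq\kappa$ we get
$$\sum_{t=2}^\tau f_t\leq\E\,\Phi_{\tau-1}(F_1)+C\Lambda(\tau+\kappa).$$
On the other hand, since $\tau\leq m+C\Lambda$,
$$\E\,\Phi_{\tau-1}(F_1)\leq\Phi_\tau(\kappa)+\tau\,\E(F_1-\kappa)_+\leq\Phi_m(\kappa)+C\Lambda\kappa+\tfrac32\tau.$$
Recall that $D=D_\tau+\sum_{t=1}^\tau f_t$, that $D_\tau\leq C\Lambda$, and that $\f(D)\geq2\sqrt D$. In particular $\tau+\kappa\leq C\Lambda\f(D)$. We conclude that
$$\Phi_m(\kappa)\geq D-a,\qquad\text{where } a=C\Lambda^2\f(D).$$
The function $\f$ is concave and vanishes at $0$. So, if $a\leq D$,
$$\kappa\geq\f(D-a)\geq\Big(1-\frac aD\Big)\f(D)=\f(D)-C\Lambda^2\,\frac{\f(D)^2}{D}.$$
If $a>D$ the last expression is negative, and it is again a lower bound for $\kappa$. Since $\f(D)^2/D\leq4\max\{1,D/m^2\}$, this is the required inequality.

For $D\leq m^3$ the relative error $C\Lambda^2\f(D)/D$ is at most $C\Lambda^2D^{-1/3}$, which tends to zero. For $D\geq m^3$ we use projections. Let $A_j$ be the image of $A$ when the $j$-th row is deleted. Then $|A^+|\geq q^n|A_j|$, and $\prod_j|A_j|\geq|A|^{m-1}$ by the Loomis--Whitney inequality, \cite{LW}. Hence
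$$\kappa\geq D/m=\f(D)-m\geq\f(D)-D^{1/3}.$$
In both cases $\kappa\geq(1-o(1))\f(D)$, uniformly in $m$ and $n$.

Finally let $A\subseteq G(m,n)$. For an $n$-dimensional subspace $E\subset\F_q^{m+n}$, the complements of $E$ induce a subgraph $U_E$ isomorphic to $M(m,n)$. It contains at least a quarter of all vertices. Let $\alpha$ and $\beta$ be the densities of $A$ and $A^+$, and let $\alpha_E$ and $\beta_E$ be their relative densities in $U_E$. For a uniform $E$, transitivity gives $\E\alpha_E=\alpha$ and $\E\beta_E=\beta$. So for some $E$
$$\alpha_E\geq\frac\alpha2+\frac{\alpha}{2\beta}\,\beta_E.$$
Then $\alpha/2\leq\alpha_E\leq4\alpha$ and $\beta_E/\alpha_E\leq2\beta/\alpha$. Thus $B=A\cap U_E$, regarded as a subset of $M(m,n)$, satisfies $|D(B)-D|\leq2$ and $\kappa(B)\leq\kappa(A)+1$. The lower bounds for $A$ follow from those for $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thn:2}]
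Let $\Lambda=\ln(D+3)$ and $k_j=\sqrt{D(A^{+j})}$. The sequence $k_j$ does not increase, and $k_j^2\leq n^2+2$. By Theorem \ref{thn:1} there is $L=C\Lambda^2\geq1$ such that $k_{j+1}^2\leq k_j^2-2k_j+L$ for all $j$. Hence, for $k_j>0$,
$$k_{j+1}\leq k_j-1+\frac{L}{2k_j}.$$
If $k_t<L$ there is nothing to prove. Otherwise each of the first $t$ steps decreases $k_j$ by at least $1/2$, and all these values lie in $[1,\sqrt D]$. Therefore $\sum_{j<t}1/k_j\leq C\Lambda$. Adding the inequalities gives $k_t\leq\sqrt D-t+C\Lambda^3$.
\end{proof}

\end{document}
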